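\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.1cm,top=1.8cm,right=2.1cm,bottom=2.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ue}{\mathbf{u}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Fe}{\mathcal{F}}
\newcommand{\Ke}{\mathcal{K}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\Me}{\mathcal{M}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\Qe}{\mathcal{Q}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Global rigidity of Couette--Poiseuille flows and\\ Leray's problem in a system of unbounded channels with large data}
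\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the far field of steady viscous flows in a planar junction of channels, for fluxes of any size. We first show that Poiseuille flow is the only bounded solution in a strip whose stream function stays between its two wall values. The same holds for every concave Couette--Poiseuille flow without reversal. No symmetry, periodicity or closeness to the laminar flow is assumed. Consequently, between walls at rest, every bounded solution is exponentially close to Poiseuille flow away from its separated eddies, and it solves Leray's problem if and only if these eddies occupy a bounded region. For sliding walls the result is unconditional: Leray's problem is solvable in every junction, with arbitrary sources and sinks, when the shear in each outlet is at most a constant times the power $2/3$ of the flux. Previously the shear had to be small. The proofs use a quantity that is monotone along the channel, built from the displacement of the streamlines after an idea of Sha, Wang \& Xie. Whether separated eddies can persist up to infinity between walls at rest remains open.
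\end{abstract}

\tableofcontents

\section{Introduction}

Let a fluid of unit viscosity fill the strip $S\doteq\R\times(0,h)$, whose walls slide along themselves with constant speeds $b^0$ and $b^1$. A steady motion with flux $\Fe$ is a solution $\ue=(u,v)$, $p$ of
\begin{equation}\label{strip}
\left\{
\begin{aligned}
&-\Delta\ue+(\ue\cdot\nabla)\ue+\nabla p=\mathbf 0,\quad \nabla\cdot\ue=0\quad\mbox{in }S,\\
&\ue(x,0)=(b^0,0),\qquad \ue(x,h)=(b^1,0),\qquad \int_0^h u(x,y)\,dy=\Fe .
\end{aligned}\right.
\end{equation}
Exactly one polynomial $U$ of degree at most two satisfies $U(0)=b^0$, $U(h)=b^1$ and $\int_0^hU=\Fe$. It defines the \textit{Couette--Poiseuille flow}
\begin{equation}\label{CP}
\CP\doteq(U(y),0),\qquad \Pi\doteq U''x,
\end{equation}
which solves \eqref{strip}. For $b^0=b^1=0$ this is Poiseuille flow.

If the channel is distorted in a bounded region, \textit{Leray's problem} asks for a steady solution that tends to the flow \eqref{CP} in each straight outlet, see \cite[Chapter XIII]{G}. Amick \cite{A} solved it for walls at rest and small flux. Ladyzhenskaya \& Solonnikov \cite{LS} constructed a bounded solution for every flux, but identified its far field only when the flux is small. Their work reduces the matter to a question of Liouville type: is \eqref{CP} the only bounded solution of \eqref{strip}?

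Gazzola, Korobkov, Ren \& Sperone \cite{GKRS} extended the existence of bounded solutions to junctions with obstacles, sources, sinks and sliding walls, for data of any size. They obtain convergence to \eqref{CP} when the \textit{shear}
\begin{equation}\label{shear}
\Ke\doteq|\Fe-b^0h|+|\Fe-b^1h|
\end{equation}
is small in each outlet. The number $\Ke$ is comparable to $h^2\max|U'|$, and equals $2|\Fe|$ for walls at rest.

For large shear, the uniqueness results in the strip are essentially local. The linearization at Poiseuille flow was studied by Rabier \cite{R}, by McLeod \cite[Chapter 10]{HM} and, in periodic strips, by Sha, Wang \& Xie \cite{SWX1}. Galdi, Gazzola, Korobkov, Ren \& Sperone \cite{GGKRS} proved that every concave nonnegative profile $U$ is isolated among the solutions of \eqref{strip}, and unique in a class of solutions with a special symmetry. The closest earlier work is the recent paper of Sha, Wang \& Xie \cite{SWX2}. It shows that a bounded \textit{axisymmetric} solution in a circular pipe with \textit{nonnegative axial velocity} is the Hagen--Poiseuille flow.

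The purpose of this article is to obtain global results in the plane when the shear is large. Theorem \ref{th:asym} applies to every flux and includes walls at rest. It says that the only obstruction to the convergence to \eqref{CP} is an infinite train of separated eddies whose strength does not tend to zero. Theorem \ref{th:exist} excludes this obstruction, with no assumption on the solution, when $\Ke\le c_0(1+|\Fe|)^{2/3}$. It therefore solves Leray's problem for arbitrarily large shear, provided that the walls slide fast enough. Both results follow from Theorem \ref{th:uniq} on uniqueness in the strip. We do not settle the classical problem for walls at rest, since in that case we cannot rule out the infinite train of eddies.

In the proofs, the vorticity equation is tested with the vertical displacement of the streamlines from their laminar position. We take this multiplier from \cite{SWX2}, where it appears as a square root of the stream function, together with the device of regularizing it by adding a small laminar flow. Its linearization is the multiplier of McLeod used in \cite{GGKRS}. Two ingredients are added here. The first is a pointwise identity that makes the planar viscous term nonnegative without symmetry and without any sign condition on the velocity. The second is a modification of the multiplier that tolerates very strong eddies. Combined with an a priori bound, it removes all assumptions on the solution. An outline is given in Section \ref{glance}.

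\section{Main results}

We adopt the geometry of \cite{GKRS}.

\begin{definition}
A domain $\Omega\subset\R^2$ with boundary of class $\mathcal C^2$ is \textbf{admissible} if it is the disjoint union of a bounded set, which may surround finitely many obstacles, and of $J\ge1$ outlets. In its own Cartesian coordinates, the $j$-th outlet is $\Omega_j=\{x>0,\ 0<y<h_j\}$.
\end{definition}

Let $\mathbf f\in L^2(\Omega)$ have bounded support. Let $\mathbf a\in W^{3/2,2}_{\rm loc}(\partial\Omega)$ be equal to $(b_j^0,0)$ and $(b_j^1,0)$ on the walls $y=0$ and $y=h_j$ of $\Omega_j$, and let $\Fe_1,\dots,\Fe_J\in\R$ satisfy
\begin{equation}\label{compat}
\int_{\partial\Omega}\mathbf a\cdot\mathbf n+\sum_{j=1}^J\Fe_j=0 .
\end{equation}
We consider the problem
\begin{equation}\label{NSE}
\left\{
\begin{aligned}
&-\Delta\ue+(\ue\cdot\nabla)\ue+\nabla p=\mathbf f,\quad\nabla\cdot\ue=0\quad\mbox{in }\Omega,\qquad \ue=\mathbf a\quad\mbox{on }\partial\Omega,\\
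&\int_0^{h_j}u(x,y)\,dy=\Fe_j\quad\mbox{in }\Omega_j,\qquad j=1,\dots,J .
\end{aligned}\right.
\end{equation}
A \textit{bounded solution} of \eqref{NSE}, or of \eqref{strip}, is a strong solution with $\ue\in L^\infty$ that is locally of class $W^{2,2}$ up to the boundary. By \cite[Theorem 2.2]{GKRS}, under the assumptions above, problem \eqref{NSE} has a strong solution whose $W^{2,2}$-norms on the intersections of $\Omega$ with unit discs are uniformly bounded. In particular, \textit{a bounded solution always exists}. We fix $x_*\ge2$ such that $\mathbf f=\mathbf 0$ for $x\ge x_*-2$ in every outlet.

In the strip, or in an outlet (where the index $j$ is added when needed), we introduce the stream functions
\[
\psi(x,y)\doteq\int_0^yu(x,s)\,ds,\qquad \Psi(y)\doteq\int_0^yU(s)\,ds .
\]
Our first result concerns the profiles such that
\begin{equation}\label{C}
U\not\equiv0,\qquad U\mbox{ does not change sign in }[0,h],\qquad UU''\le0\mbox{ in }[0,h].
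\end{equation}
Up to a reflection, these are the profiles of \cite{GGKRS}. They include Poiseuille flow with any flux $\Fe\ne0$. Let $I\supset(0,h)$ be the largest open interval on which the polynomial $U$ does not vanish, and put
\begin{equation}\label{eddy}
\Ra\doteq\overline{\Psi(I)},\qquad \Ee(x)\doteq\max_{0\le y\le h}\dist\bigl(\psi(x,y),\Ra\bigr).
\end{equation}
The interval $\Ra$ always contains the interval with endpoints $0$ and $\Fe$, and coincides with it for walls at rest. In that case $\Ee(x)$ is the largest net backward flux between a wall and a point of the cross-section at $x$. We call it the \textit{strength of the separated eddies} at $x$. It vanishes if there is no backflow on that section, but $\Ee=0$ is also compatible with backflow and with closed streamlines.

The first main result is the following.

\begin{theorem}[{\bf Asymptotics}]\label{th:asym}
Let $\Omega$ be admissible and let $U_j$ satisfy \eqref{C} for some $j$. There is $\varepsilon_j>0$, depending only on $h_j$ and $U_j$, with the following property. Given a bounded solution of \eqref{NSE}, let $d(x)$ be the distance from $x$ to the set $\{0\}\cup\{x'>0:\Ee_j(x')>\varepsilon_j\}$. Then, for some $C,\mu>0$,
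\begin{equation}\label{decay}
|\ue-\CP_j|+|\nabla(\ue-\CP_j)|+|\nabla(p-\Pi_j)|\le Ce^{-\mu d(x)}\qquad\mbox{in }\Omega_j\cap\{x\ge x_*\}.
\end{equation}
In particular, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\ue-\CP_j\to\mathbf 0$ uniformly as $x\to\infty$ in $\Omega_j$;
\item[\rm(b)] $\Ee_j(x)=0$ for all large $x$;
\item[\rm(c)] $\Ee_j(x)\le\varepsilon_j$ for all large $x$;
\item[\rm(d)] the left-hand side of \eqref{decay} decays exponentially in $x$.
\end{itemize}
\end{theorem}

\begin{remark}{\rm
For walls at rest and any flux, the solution of Ladyzhenskaya \& Solonnikov therefore solves Leray's problem unless eddies of strength larger than $\varepsilon_j$ occur arbitrarily far along some outlet. The flow near the junction is not restricted in any way.}
\end{remark}

The second main result makes no assumption on the solution, nor on the concavity of the profile.

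\begin{theorem}[{\bf Existence}]\label{th:exist}
There is an absolute constant $c_0>0$ with the following property. Let $\Omega$ be admissible, and suppose that
\begin{equation}\label{fast}
\Ke_j\le c_0\bigl(1+|\Fe_j|\bigr)^{2/3}
\end{equation}
for some $j$. Then every bounded solution of \eqref{NSE} satisfies \eqref{decay} with $d(x)=x$. Hence, if \eqref{fast} holds for all $j$, Leray's problem has a solution: there is a solution of \eqref{NSE} that converges exponentially to $\CP_j$ in each outlet $\Omega_j$.
\end{theorem}

The third main result is the uniqueness theorem behind the previous two.

\begin{theorem}[{\bf Uniqueness}]\label{th:uniq}
There are absolute constants $c_0,c_1>0$ and, for each profile satisfying \eqref{C}, a number $\varepsilon=\varepsilon(h,U)>0$, such that a bounded solution of \eqref{strip} equals $\CP$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $U$ satisfies \eqref{C} and $\Ee(x)\le\varepsilon$ for all $x\in\R$;
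\item[\rm(ii)] $\Fe\ne0$ and $\Ke^2\bigl(|\Fe|+\|\psi-\Psi\|_{L^\infty(S)}\bigr)\le c_1|\Fe|^3$;
\item[\rm(iii)] $\Ke\le c_0(1+|\Fe|)^{2/3}$.
\end{itemize}
\end{theorem}

\begin{remark}{\rm
The condition $\Ee\equiv0$ in (i) and the condition in (ii) are unchanged when $\psi$ and $U$ are multiplied by the same constant, so they do not involve the Reynolds number. In (iii), the exponent $2/3$ cannot be replaced by a number larger than $1$. Indeed, the Tollmien--Schlichting waves constructed at large Reynolds number by Li, Wang \& Zhang \cite{LWZ} are slow compared with the mean flow. In the frame of the wave they are nonparallel solutions of \eqref{strip} with $\Ke$ comparable to $|\Fe|$. We do not know whether $\Ke\le c_0(1+|\Fe|)$ is sufficient.}
\end{remark}

\section{Proof of Theorem \ref{th:uniq}}

\subsection{The proof at a glance}\label{glance}

- In Section \ref{prelim} we show that a suitable Lyapunov function in the variable $x$ forces exponential closeness to the laminar flow.\par
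- In Section \ref{displ} we write $\psi=\Psi(H)$, so that $H(x,y)$ is the height which the streamline through $(x,y)$ has in the laminar flow. When the vorticity equation is tested with $H-y$, the whole convective term becomes an $x$-derivative. This is why the size of the flux plays no role.\par
- In Section \ref{positive} we prove that, under \eqref{C}, the viscous term is an $x$-derivative plus nonnegative terms.\par
- The function $H$ need not be smooth. In Section \ref{casei} we regularize it and prove (i).\par
- In Section \ref{caseii} we replace $U$, outside the channel, by a profile that never vanishes. Then $H$ is defined for every solution, and (ii) follows from an interpolation inequality. The a priori bound of Appendix \ref{app} then gives (iii).

\subsection{Lyapunov functions}\label{prelim}

The scaling $\ue(z)\mapsto h\ue(hz)$ preserves $\Fe$, $\Ke$ and the values of $\psi$, so we take $h=1$. The reflection $\psi(x,y)\mapsto-\psi(-x,y)$ allows us to take $\Fe\ge0$. With $\ue=(\psi_y,-\psi_x)$ and $\omega\doteq\Delta\psi=u_y-v_x$, problem \eqref{strip} becomes
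\begin{equation}\label{vort}
\Delta\omega=\ue\cdot\nabla\omega,
\end{equation}
\begin{equation}\label{bc}
\phi=\phi_y=0\quad\mbox{for }y\in\{0,1\},\qquad\mbox{where }\phi\doteq\psi-\Psi .
\end{equation}
We use the notation
\[
\av{g}\doteq\int_0^1g(x,y)\,dy,\qquad [g]\doteq g(x,1)-g(x,0),\qquad |\phi|_x\doteq\max_{0\le y\le1}\sum_{|\alpha|\le3}|D^\alpha\phi(x,y)| .
\]
A prime on a function of $x$ denotes $d/dx$, while $U'$ and $U''$ are the derivatives of the profile.

We need two standard consequences of the local estimates up to the boundary for the Stokes and biharmonic equations, see \cite{ADN} and \cite[Chapters IV and XIII]{G}. First, a solution of \eqref{vort}--\eqref{bc} is smooth. All its derivatives are bounded in terms of $U$ and of a bound for $\ue$, or for the $W^{2,2}$-norms of $\psi$ on unit squares. In an outlet this holds for $x\ge x_*-1$. Second, $\phi$ solves the linear equation $\Delta^2\phi=\ue\cdot\nabla\Delta\phi-U''\phi_x$, so that for a bounded solution
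\begin{equation}\label{ell}
|\phi|_x^2\le C\int_{x-1}^{x+1}\av{\phi^2}.
\end{equation}
Unless a constant is said to be absolute, it may depend on $U$ and on the bounds for the solution.

We call $\Ne=\Ne(x)$ a \textit{Lyapunov function} on an interval if, for some $c,C>0$,
\begin{equation}\label{L}
\Ne'(x)\ge c\av{\phi^2}\qquad\mbox{and}\qquad|\Ne(x)|\le C|\phi|_x^2\qquad\mbox{on that interval}.
\end{equation}

\begin{lemma}\label{SV}
If a bounded solution has a Lyapunov function on $(x_0-T,x_0+T)$, with $T\ge2$, then $|\phi|_{x_0}\le Ce^{-\mu T}$. The constants $C,\mu>0$ depend on those in \eqref{ell}--\eqref{L} and on $\sup|\phi|$, but not on $x_0$ or $T$. In particular, if there is a Lyapunov function on $\R$, then $\phi\equiv0$.
\end{lemma}

\begin{proof}
Put $E(t)\doteq\int_{x_0-t}^{x_0+t}\av{\phi^2}$. For $1\le t\le T-1$, \eqref{L} and \eqref{ell} give
\[
E(t-1)\le E(t)\le C\bigl(|\phi|^2_{x_0+t}+|\phi|^2_{x_0-t}\bigr)\le C\bigl(E(t+1)-E(t-1)\bigr).
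\]
Hence $E(t-1)\le\theta E(t+1)$ with a fixed $\theta<1$. Iterating, we get $E(1)\le\theta^nE(2n+1)\le C\theta^nT$ whenever $2n+1\le T$. We conclude by \eqref{ell}.
\end{proof}

\subsection{The displacement of the streamlines}\label{displ}

In the next lemma $\psi$ need not solve \eqref{vort}.

\begin{lemma}\label{basic}
Let $\psi$ be smooth and satisfy \eqref{bc}, and put $r\doteq\Delta\omega-\ue\cdot\nabla\omega$. Suppose that $\psi=G(H)$, where $G$ is smooth, $G=\Psi$ on $[0,1]$, and $H$ is smooth up to the walls with $H=y$ on the walls. Put $\eta\doteq H-y$ and
\[
\Me\doteq\av{\eta u\omega+\tfrac12(u^2-v^2-U^2)-\eta\omega_x+\eta_x\Delta\phi}.
\]
Then
\begin{equation}\label{Mprime}
\Me'=\av{\Delta\phi\,\Delta\eta}-[\eta_y\Delta\phi]-\av{\eta r}.
\end{equation}
If $|\phi|_x$ is bounded and $|\eta|+|\nabla\eta|\le C|\phi|_x$, then $|\Me|\le C|\phi|_x^2$.
\end{lemma}

\begin{proof}
Since $\ue=G'(H)(H_y,-H_x)$, we have $\ue\cdot\nabla H=0$, that is, $\ue\cdot\nabla\eta=-v$. Moreover $\omega v=(uv)_y+\frac12(u^2-v^2)_x$, and $v=0$ on the walls. Therefore
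\[
\av{\eta\,\ue\cdot\nabla\omega}=\av{\eta u\omega}'+\av{\omega v}=\av{\eta u\omega+\tfrac12(u^2-v^2)}'.
\]
Next, $\omega=\Delta\phi+U'(y)$ and $U'$ is affine. As $\eta=0$ on the walls,
\[
\av{\eta\Delta\omega}=\av{\eta\Delta^2\phi}=\av{\Delta\phi\,\Delta\eta}-[\eta_y\Delta\phi]+\av{\eta\omega_x-\eta_x\Delta\phi}'.
\]
Subtracting the two identities gives \eqref{Mprime}. Using $\av{U\phi_y}=-\av{U'\phi}$, we can also write
\[
\Me=\av{\eta(u\omega-UU')+U'(U\eta-\phi)+\tfrac12(\phi_y^2-\phi_x^2)-\eta\Delta\phi_x+\eta_x\Delta\phi}.
\]
Every term here is quadratically small, because $\phi=G(y+\eta)-G(y)=U\eta+O(\eta^2)$.
\end{proof}

\subsection{The sign of the viscous term}\label{positive}

In this subsection and the next we assume \eqref{C}. Thus $U>0$ on $I$, $U''\le0$, and the finite endpoints of $I$ are simple zeros of $U$. The map $\Psi:\overline I\to\Ra$ is a homeomorphism. If $\psi$ takes values in $\Ra$, we define $H$ by
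\[
\psi=\Psi(H),\qquad H\in\overline I .
\]
Suppose that $H$ is smooth up to the walls. Then
\begin{equation}\label{hess}
\nabla\psi=U(H)\nabla H,\qquad\nabla^2\psi=U(H)\nabla^2H+U'(H)\,\nabla H\otimes\nabla H .
\end{equation}
On a moving wall, \eqref{bc} gives $H_y=1$. On a wall at rest, the ordinate of the wall is an endpoint of $I$, so $H_y\ge0$ and $\omega=U'H_y^2$ there. We define
\[
\mathbf Z\doteq\tfrac13U'(H)|\nabla H|^2\nabla H+\tfrac23\bigl(\Delta\psi\,\nabla H-\nabla^2\psi\,\nabla H\bigr),\qquad
\Ne\doteq\Me+\av{U'(y)\eta_x-Z_1}.
\]
Note that $\Ne$ contains no second derivatives of $H$.

\begin{lemma}\label{sign}
Let $\psi$ be smooth, satisfy \eqref{bc} and take values in $\Ra$, and let $H$ be smooth up to the walls. Then $\Ne'=\Qe-\av{\eta r}$, where
\begin{equation}\label{Q}
\begin{aligned}
\Qe\doteq{}&\tfrac13\av{U(H)\bigl((\Delta H)^2+2|\nabla^2H|^2\bigr)}+\tfrac13|U''|\av{(|\nabla H|^2-1)^2+2|\nabla\eta|^2}\\
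&+\tfrac13\sum_{y\in\{0,1\}}|U'(y)|\,(H_y-1)^2(2H_y+1)
\end{aligned}
\end{equation}
is a sum of nonnegative terms. Moreover, with $c>0$ depending only on $U$ and on a bound for $|\nabla H|$,
\begin{equation}\label{coerc}
\Qe\ge c\av{\phi^2}^3,\qquad\mbox{and}\qquad\Qe\ge c\av{\phi^2}\quad\mbox{if }H_y\ge\tfrac12\mbox{ on the section}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B\doteq U'(H)\,\nabla H\cdot\nabla^2H\,\nabla H$. By \eqref{hess},
\begin{align*}
\dv\bigl(U'(H)|\nabla H|^2\nabla H\bigr)&=U''|\nabla H|^4+\omega\Delta H-U(H)(\Delta H)^2+2B,\\
\dv\bigl(\Delta\psi\,\nabla H-\nabla^2\psi\,\nabla H\bigr)&=\omega\Delta H-U(H)|\nabla^2H|^2-B .
\end{align*}
The term $B$ cancels in $\dv\mathbf Z$, and we obtain the pointwise identity
\begin{equation}\label{point}
\omega\Delta H=\tfrac13U(H)\bigl((\Delta H)^2+2|\nabla^2H|^2\bigr)-\tfrac13U''|\nabla H|^4+\dv\mathbf Z .
\end{equation}
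Since $\av{U'(y)\eta_{yy}}=[U'\eta_y]$, formula \eqref{Mprime} can be written as
\[
\bigl(\Me+\av{U'(y)\eta_x}\bigr)'=\av{\omega\Delta H}-[\omega\eta_y]-\av{\eta r}.
\]
We insert \eqref{point}. On the walls $H_x=\psi_{xx}=0$, so $Z_2=\frac13U'H_y^3$. On both kinds of wall we then have
\[
Z_2-\omega\eta_y=U'\bigl(H_y^2-\tfrac23H_y^3\bigr)=\tfrac13U'-\tfrac13U'(H_y-1)^2(2H_y+1).
\]
The last term can be nonzero only on a wall at rest. There $U'>0$ if $y=0$ and $U'<0$ if $y=1$, which gives the sum in \eqref{Q}. Finally, $[U']=U''$, $\av{\eta_y}=0$ and
\[
|\nabla H|^4-1=(|\nabla H|^2-1)^2+2|\nabla\eta|^2+4\eta_y .
\]
This proves that $\Ne'=\Qe-\av{\eta r}$.

We have $\av{\phi^2}\le C\av{\eta^2}\le C\av{\eta_y^2}\le C$, so it is enough to prove \eqref{coerc} with $\eta_y$ in place of $\phi$. If $U''<0$, this follows from the second term of \eqref{Q}. If $U$ is constant, it follows from the first term and Poincar\'e's inequality. If $U''=0$ and $U'\ne0$, put $g(s)\doteq s(s-1)^2$. The function $U(H)g(H_y)$ vanishes on both walls. Integrating its $y$-derivative, we find
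\[
|U'|\av{H_y^2\eta_y^2}=\bigl|\av{U(H)\,(3H_y-1)\,\eta_yH_{yy}}\bigr|\le C\Qe^{1/2}\av{\eta_y^2}^{1/2}.
\]
Now $\av{H_y^2\eta_y^2}\ge\av{H_y\eta_y}^2=\av{\eta_y^2}^2$, which gives the first bound. If $H_y\ge\frac12$, then $\av{H_y^2\eta_y^2}\ge\frac14\av{\eta_y^2}$, which gives the second.
\end{proof}

\begin{lemma}\label{near}
There is $\delta_1=\delta_1(U)>0$ with the following property. Let $\psi$ be smooth and satisfy \eqref{bc}. On the set of $x$ where $|\phi|_x<\delta_1$, the function $\psi$ takes values in $\Ra$, $H$ is smooth up to the walls, $H_y\ge\frac12$, $|\nabla H|\le 2$, and $|\Ne|\le C|\phi|_x^2$. If $\psi$ also solves \eqref{vort}, then $\Ne$ is a Lyapunov function on every interval contained in that set, with constants depending only on $U$.
\end{lemma}

\begin{proof}
Away from the walls at rest, $\Psi$ has a smooth inverse near the relevant values. Suppose that the wall $y=0$ is at rest; the other wall is treated in the same way. Write $\Psi(s)=s^2\rho(s)$, with $\rho(0)>0$, and $\psi=y^2q$. By \eqref{bc}, $q=\rho(y)+\phi/y^2$ is smooth, and $\phi/y^2$ and its first derivatives are bounded by $C|\phi|_x$. Near the wall, $H$ is determined by
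\begin{equation}\label{root}
H\sqrt{\rho(H)}=y\sqrt{q},
\end{equation}
and $s\mapsto s\sqrt{\rho(s)}$ is a diffeomorphism near $0$. Hence, for small $|\phi|_x$, $\psi$ takes values in $\Ra$, $H$ is smooth, and $|\eta|+|\nabla\eta|\le C|\phi|_x$ on the whole section. Then
\[
Z_1=\tfrac13U'(H)|\nabla H|^2\eta_x+\tfrac23(\psi_{yy}\eta_x-\phi_{xy}H_y)=U'(y)\eta_x-\tfrac23\phi_{xy}+O(|\phi|_x^2),
\]
and $\av{\phi_{xy}}=0$. Together with Lemma \ref{basic}, this gives $|\Ne|\le C|\phi|_x^2$. The last assertion follows from Lemma \ref{sign}.
\end{proof}

\subsection{Conclusion in case (i)}\label{casei}

We first treat a bounded solution with $\Ee\equiv0$. For $0<\delta<1$ put
\[
\psi^\delta\doteq(1-\delta)\psi+\delta\Psi,
\]
and let $H^\delta$, $\Ne^\delta$, $\Qe^\delta$, $r^\delta$ be the corresponding quantities. The function $\psi^\delta$ satisfies \eqref{bc}, its derivatives are bounded uniformly in $\delta$, and $|r^\delta|\le C\delta$.

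\textit{The function $H^\delta$ is smooth up to the walls.} In the open strip and on the moving walls, $\psi^\delta$ takes values in the interior of $\Ra$. If the wall $y=0$ is at rest, then $\psi\ge0$. Hence $\psi^\delta=y^2q$ with $q$ smooth and $q\ge\delta\rho(y)>0$ near the wall, and \eqref{root} applies. The wall $y=1$ is similar.

\textit{The gradient of $H^\delta$ is bounded uniformly in $\delta$.} Since $|\nabla H^\delta|=|\nabla\psi^\delta|/U(H^\delta)$, we only need to consider the points where $H^\delta$ is close to a finite endpoint $s_0$ of $I$. Put $g\doteq|\psi^\delta-\Psi(s_0)|$. This function is smooth, nonnegative and has bounded second derivatives. As $s_0$ is a simple zero of $U$, we have $U(H^\delta)^2\ge cg$ at those points. On each wall, either $g=|\nabla g|=0$ or $g$ is a positive constant. In the first case we extend $g$ by zero across the wall, which preserves its $\mathcal C^{1,1}$ regularity. In the second case, the points where $g$ is small stay at a fixed distance from the wall. Thus, where $g$ is small, we may apply Taylor's formula with a step of length $\sqrt g$ in the direction of $-\nabla g$. Since $g\ge0$, this yields $|\nabla g|\le C\sqrt g$, and the claim follows.

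Consequently $|\Ne^\delta|\le C$, and Lemma \ref{sign} gives, for $x_1<x_2$,
\begin{equation}\label{main}
c(1-\delta)^6\int_{x_1}^{x_2}\av{\phi^2}^3\le\int_{x_1}^{x_2}\Qe^\delta\le\Ne^\delta(x_2)-\Ne^\delta(x_1)+C\delta(x_2-x_1),
\end{equation}
with $c$ and $C$ independent of $\delta$, $x_1$, $x_2$. Letting $\delta\to0$, we see that $\av{\phi^2}^3$ is integrable over $\R$. All derivatives of $\phi$ are bounded, so $|\phi|_x\to0$ as $|x|\to\infty$. By Lemma \ref{near}, $|\Ne^\delta(x)|\le C|\phi|_x^2$ for large $|x|$, uniformly in $\delta$. In \eqref{main} we now let first $\delta\to0$, and then $x_1\to-\infty$ and $x_2\to+\infty$. We obtain $\phi\equiv0$.

It remains to find $\varepsilon$. If there is none, there are bounded solutions $\psi_n\ne\Psi$ whose functions $\Ee_n$ satisfy $\Ee_n\le1/n$. By what we have just proved, $\Ee_n\not\equiv0$, and after a translation $\Ee_n(0)>0$. By Proposition \ref{apriori}, all derivatives of $\psi_n$ are bounded uniformly in $n$. A subsequence converges locally, with all derivatives, to a bounded solution with $\Ee\equiv0$, that is, to $\Psi$. Lemma \ref{near} then gives $\Ee_n(0)=0$ for large $n$ in this subsequence, a contradiction. This proves (i).

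\subsection{Conclusion in cases (ii) and (iii)}\label{caseii}

We no longer assume \eqref{C}. The polynomial $U-\Fe$ depends linearly on $b^0-\Fe$ and $b^1-\Fe$. Hence $|U-\Fe|+|U'|+|U''|\le C\Ke$ on $[-1,2]$, with $C$ absolute.

\begin{proposition}\label{lyap}
There are absolute constants $c_1,c_2>0$ such that a bounded solution has a Lyapunov function on an interval $\mathcal T$ in each of the following cases:
\[
\Fe>0\ \mbox{ and }\ \Ke^2\Bigl(\Fe+\sup_{\mathcal T\times(0,1)}|\phi|\Bigr)\le c_1\Fe^3;\qquad\qquad\mbox{or}\qquad\qquad\Ke\le c_2 .
\]
\end{proposition}

\begin{proof}
Consider the first case. Fix a smooth function $\vartheta$ supported in $[-1,2]$ and equal to $1$ on $[0,1]$, and put
\[
W(s)\doteq\Fe+\vartheta(s)\bigl(U(s)-\Fe\bigr),\qquad G(s)\doteq\int_0^sW .
\]
We have $|W'|+|W''|\le C\Ke$. Since $\Ke^2\le c_1\Fe^2$, we also have $\Fe/2\le W\le2\Fe$ if $c_1$ is small. So $G$ is a diffeomorphism of $\R$, and $H\doteq G^{-1}(\psi)$ is smooth. The function $\eta=H-y$ vanishes on the walls together with its gradient. Its derivatives up to order two are $O(|\phi|_x)$, and
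\[
|\eta|\le m\doteq1+\frac2\Fe\sup_{\mathcal T\times(0,1)}|\phi| .
\]
From $\psi=G(H)$ we get
\[
\Delta\phi=W(H)\Delta\eta+\bigl(W'(H)-W'(y)\bigr)+W'(H)\bigl(2\eta_y+|\nabla\eta|^2\bigr).
\]
Notice that $W'(H)=0$ where $|\eta|>2$. Put
\[
D\doteq\av{|\nabla^2\eta|^2},\qquad P_0\doteq\av{|\nabla\eta|^4},\qquad P_1\doteq\av{\frac{|\nabla\eta|^4}{1+\eta^2}} .
\]
By \eqref{Mprime} and the inequalities of Young and Poincar\'e, with $C_1$ absolute,
\begin{equation}\label{step1}
\Me'=\av{\Delta\phi\,\Delta\eta}\ge\frac\Fe4\av{(\Delta\eta)^2}-C_1\frac{\Ke^2}\Fe(D+P_1),\qquad\av{(\Delta\eta)^2}=D+2\av{\eta_x\eta_{yy}}'.
\end{equation}
To estimate $P_1$, we integrate $\dv\bigl(\chi(\eta)|\nabla\eta|^2\nabla\eta\bigr)$ over a section, for a smooth function $\chi$. This gives
\[
\av{\chi'(\eta)|\nabla\eta|^4}\le4\sup|\chi(\eta)|\sqrt{P_0D}+\av{\chi(\eta)|\nabla\eta|^2\eta_x}'.
\]
Let $R_0$ and $R_1$ denote $\av{\chi(\eta)|\nabla\eta|^2\eta_x}$ for $\chi(s)=s$ and for $\chi(s)=\arctan s$, respectively. The first choice yields $P_0\le16m^2D+2R_0'$. The second then yields
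\begin{equation}\label{step2}
P_1\le2\pi\Bigl(\frac{P_0}{8m}+2mD\Bigr)+R_1'\le8\pi mD+\Bigl(R_1+\frac{\pi}{2m}R_0\Bigr)'.
\end{equation}
The point is that $m$ enters to the first power only. Define
\[
\Ne\doteq\Me-\frac\Fe2\av{\eta_x\eta_{yy}}+C_1\frac{\Ke^2}\Fe\Bigl(R_1+\frac\pi{2m}R_0\Bigr).
\]
By \eqref{step1}--\eqref{step2},
\[
\Ne'\ge\Bigl(\frac\Fe4-C_1(1+8\pi m)\frac{\Ke^2}\Fe\Bigr)D\ge\frac\Fe8D\ge c\av{\phi^2},
\]
because $m\Ke^2\le2c_1\Fe^2$ and $c_1$ is small. Lemma \ref{basic} gives $|\Ne|\le C|\phi|_x^2$.

The second case is the classical energy method. Take $V=U$ in identity \eqref{energy} of the Appendix, so that $\varphi=\phi$, and note that $\av{U'\phi_{yy}}=0$. We obtain $\av{|\nabla^2\phi|^2}-\av{U'\phi_x\phi_y}=\Ne'$, where $\Ne$ is the integral over the section of terms that are quadratic or cubic in $\phi$ and its derivatives up to order three. If $\Ke\le c_2$, Poincar\'e's inequality gives \eqref{L}.
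\end{proof}

Case (ii) follows from Proposition \ref{lyap} and Lemma \ref{SV}, and so does case (iii) when $\Ke\le c_2$.

Suppose that $c_2<\Ke\le c_0(1+\Fe)^{2/3}$, and put $K\doteq1+\Ke$. Given any $C_0\ge1$, we have $\Fe\ge C_0K^{3/2}$ if $c_0$ is small enough. Then $K^{9/4}\le\Fe^{1/2}K^{3/2}$, and Proposition \ref{apriori} gives $|\phi|\le C_2\Fe^{1/2}K^{3/2}$, with $C_2\ge1$ absolute. Finally,
\begin{equation}\label{check}
\frac{\Ke^2\bigl(\Fe+C_2\Fe^{1/2}K^{3/2}\bigr)}{\Fe^3}\le\frac{K^2}{\Fe^2}+C_2\frac{K^{7/2}}{\Fe^{5/2}}\le C_0^{-2}+C_2C_0^{-5/2}\le c_1
\end{equation}
for a suitable absolute $C_0$. Thus (ii) applies, and Theorem \ref{th:uniq} is proved. \hfill$\qed$

\section{Proof of Theorem \ref{th:asym}}

We work in $\Omega_j$, normalized as in Section \ref{prelim}. The reflection used there is harmless, because Lemma \ref{SV} does not distinguish the two directions of the $x$-axis. Let $\varepsilon_j$ be the number given by Theorem \ref{th:uniq}.

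We claim that there is $L\ge x_*$ such that $|\phi|_x<\delta_1$ whenever $d(x)\ge L$. Otherwise there are points $x_n$ with $d(x_n)\to\infty$ and $|\phi|_{x_n}\ge\delta_1$. Since $x_n\ge d(x_n)$, a subsequence of the translates $\psi(x_n+\cdot\,,\cdot)$ converges locally, with all derivatives, to a bounded solution in the whole strip. The limit satisfies $\Ee\le\varepsilon_j$ everywhere, so it equals $\Psi$ by Theorem \ref{th:uniq}(i). This contradicts $|\phi|_{x_n}\ge\delta_1$.

Now let $d(x)\ge L+2$ and $T\doteq d(x)-L$. We have $d\ge L$ on $(x-T,x+T)$, so Lemma \ref{near} provides a Lyapunov function on this interval, with constants independent of $x$. By Lemma \ref{SV},
\[
|\phi|_x\le Ce^{-\mu d(x)} .
\]
For the remaining $x\ge x_*$ this bound holds because $|\phi|_x$ is bounded. The pressure is estimated from the equation $\nabla(p-\Pi_j)=\Delta(\ue-\CP_j)-(\ue\cdot\nabla)\ue$, whose right-hand side is $O(|\phi|_x)$. This proves \eqref{decay}.

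If (a) holds, then $|\phi|_x\to0$, since all derivatives of $\phi$ are bounded, and Lemma \ref{near} gives (b). Clearly (b) implies (c). If (c) holds, then $x-d(x)$ is bounded and \eqref{decay} gives (d). Finally, (d) implies (a). \hfill$\qed$

\section{Proof of Theorem \ref{th:exist}}

Let $c_0$ be as in Theorem \ref{th:uniq}, and normalize $\Omega_j$ as before. Every limit of translates $\psi(x_n+\cdot\,,\cdot)$ with $x_n\to\infty$ is a bounded solution in the strip. It equals $\Psi$ by Theorem \ref{th:uniq}(iii). Hence $|\phi|_x\to0$, and $|\phi|\le1$ for $x\ge L$, with some $L\ge x_*$.

Either $\Ke_j\le c_2$, or \eqref{check} holds. In both cases Proposition \ref{lyap} provides a Lyapunov function on $(L,\infty)$. Lemma \ref{SV}, with $T=x-L$, gives $|\phi|_x\le Ce^{-\mu x}$. The pressure is estimated as in the previous section. The last assertion of the theorem follows because \eqref{NSE} has a bounded solution, by \cite[Theorem 2.2]{GKRS}. \hfill$\qed$

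\section{Two physical models}

{\bf Wind past the deck of a bridge.} In \cite{GKRS} this flow is modeled in the unit strip with an obstacle. The ground is at rest and the velocity at the top is $\overline V>0$. The profiles proposed there are $\overline Vy$ and $\overline Vy(2-y)$. Both satisfy \eqref{C}, with $\Ra=[0,\infty)$ for the first and $\Ra=[0,2\Fe]$ for the second. Theorem \ref{th:asym} thus applies for every wind speed. For the Couette profile, it says that the undisturbed wind is recovered at an exponential rate, unless the net flux between the ground and some height is negative on sections arbitrarily far from the deck.

\medskip\noindent
{\bf A body or a wave travelling along a channel.} Let the unit strip have walls at rest and carry a flux $\Fe_0$ of any size, and let a rigid body translate along it with speed $c$. In the frame of the body, the walls slide with speed $-c$, the flux is $\Fe_0-c$, and $\Ke=2|\Fe_0|$. Condition \eqref{fast} becomes
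\begin{equation}\label{speed}
1+|c-\Fe_0|\ge\bigl(2|\Fe_0|/c_0\bigr)^{3/2}.
\end{equation}
So, for every flux and for all speeds outside a bounded interval, there is a flow that is steady in the frame of the body and leaves Poiseuille flow undisturbed at both ends. Without the body, Theorem \ref{th:uniq}(iii) shows that no bounded nonparallel travelling wave, periodic or not, has a speed satisfying \eqref{speed}.

\appendix
\section{Appendix (the a priori bound in the strip)}\label{app}

The following estimate is of the type proved in \cite{LS}, and uses the cut-off of Hopf. We give the proof because the dependence on $\Fe$ and $\Ke$ is essential in \eqref{check}. All constants in this appendix are absolute.

\begin{proposition}\label{apriori}
Let $h=1$ and $K\doteq1+\Ke$. Every bounded solution of \eqref{strip} satisfies
\[
\|\phi\|_{L^\infty(S)}^2+\sup_{x_0\in\R}\int_{x_0-1}^{x_0+1}\av{|\nabla^2\phi|^2}\le C\bigl(|\Fe|K^3+K^{9/2}\bigr).
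\]
\end{proposition}

\begin{proof}
Let $V=V(y)$ be smooth, with $V(0)=b^0$, $V(1)=b^1$ and $\int_0^1V=\Fe$, and put $\varphi\doteq\psi-\int_0^yV$. Then $\varphi$ and $\nabla\varphi$ vanish on the walls, and
\[
\Delta^2\varphi+V'''=V\Delta\varphi_x-V''\varphi_x+\varphi_y\Delta\varphi_x-\varphi_x\Delta\varphi_y .
\]
We multiply by $\zeta\varphi$, with $\zeta=\zeta(x)$ smooth and compactly supported, and integrate by parts:
\begin{equation}\label{energy}
\begin{aligned}
\int_S\zeta\bigl(|\nabla^2\varphi|^2+V'\varphi_{yy}-V'\varphi_x\varphi_y\bigr)
={}&\int_S\zeta'\Bigl(\tfrac12V|\nabla\varphi|^2-V\varphi\varphi_{xx}-\varphi\varphi_y\Delta\varphi-2\nabla\varphi\cdot\nabla\varphi_x\Bigr)\\
&-\int_S\zeta''\varphi\varphi_{xx}.
\end{aligned}
\end{equation}
Choose $V=\Fe+\Theta'$, where $\Theta$ vanishes at $0$ and $1$, has derivatives $b^0-\Fe$ and $b^1-\Fe$ there, and is supported within distance $\ell\doteq\kappa/K$ of these two points. We can arrange that $|\Theta'|\le CK$ and $|\Theta''|\le CK/\ell$. By Poincar\'e's inequality in the two layers of width $\ell$,
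\[
\bigl|\av{V'\varphi_x\varphi_y}\bigr|\le CK\ell\av{|\nabla^2\varphi|^2}\le\tfrac14\av{|\nabla^2\varphi|^2},
\]
if $\kappa$ is a small absolute constant. Moreover $|\av{V'\varphi_{yy}}|\le\frac14\av{|\nabla^2\varphi|^2}+CK^3$.

Fix $x_0$ and, for $n=1,2,\dots$, put
\[
E_n\doteq\int_{x_0-n}^{x_0+n}\av{|\nabla^2\varphi|^2},\qquad e_n\doteq E_{n+1}-E_n .
\]
In \eqref{energy} take $0\le\zeta\le1$, equal to $1$ for $|x-x_0|\le n$ and to $0$ for $|x-x_0|\ge n+1$. We estimate the right-hand side by the inequalities of Poincar\'e and Sobolev on two unit squares. This gives
\begin{equation}\label{rec}
E_n\le C_3\bigl(K^3n+\Lambda(e_n)\bigr),\qquad\Lambda(e)\doteq(|\Fe|+K)e+e^{3/2}.
\end{equation}
Let $\lambda\doteq2C_3K^3$ and $g_n\doteq\lambda n+C_3\Lambda(\lambda)$. If $E_n>g_n$, then \eqref{rec} gives $\Lambda(e_n)>\Lambda(\lambda)+K^3n$. In particular $e_n>\lambda$, and so $E_{n+1}>g_{n+1}$. Thus $E_1>g_1$ would imply $e_n\to\infty$, which is impossible because the derivatives of a bounded solution are bounded. Therefore
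\[
E_1\le g_1\le C\bigl(|\Fe|K^3+K^{9/2}\bigr).
\]
The same bound holds for $\|\varphi\|_{L^\infty(S)}^2$, by Sobolev's inequality. Finally, $\phi-\varphi=\Theta+\Fe y-\Psi$ depends only on $y$, is bounded by $CK$, and satisfies $\av{(\phi-\varphi)_{yy}^2}\le CK^3$. The proposition follows.
\end{proof}

\end{document}
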